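\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\xr}{\mathbb{R}}
\newcommand{\xz}{\mathbb{Z}}
\newcommand{\xh}{\mathbb{H}}
\newcommand{\xrp}{\mathbb{RP}}
\newcommand{\xg}{\mathfrak{g}}
\newcommand{\xG}{\widetilde{G}}
\newcommand{\xs}{\widetilde{S}}
\newcommand{\xteich}{\mathsf{Teich}}
\newcommand{\xiso}{\mathsf{Iso}_0}
\newcommand{\xdev}{\mathsf{dev}}
\newcommand{\xpsl}{\mathbf{PSL}}
\newcommand{\xsl}{\mathbf{SL}}
\newcommand{\xso}{\mathbf{SO}}

\begin{document}

\title[Domains of dependence and functions on the circle]
{Domains of Dependence in $2+1$ Dimensions\\ and Functions on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

By a \textit{spacetime} we mean a connected time-oriented Lorentzian
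3-manifold of constant curvature $0$ (flat) or $-1$ (anti de~Sitter).
Embeddings of spacetimes are isometric and respect the time orientation.
A closed spacelike surface in a spacetime $M$ is a \textit{Cauchy
surface} if every inextendible causal curve crosses it exactly once. If
moreover $M$ is not a proper open subset of a spacetime in which this
surface is still a Cauchy surface, $M$ is a \textit{domain of
dependence}, or a maximal globally hyperbolic spacetime. Throughout, $S$
is a closed oriented surface of genus greater than one and
$\Gamma=\pi_1S$. A spacetime with Cauchy surface $S$ is \textit{marked}
by the isomorphism $\Gamma\to\pi_1M$, taken up to inner automorphisms.
The marking and the time orientation together orient $M$.

In answer to a question of Witten \cite{Wi}, Mess \cite{Me} classified
the marked domains of dependence. The flat ones make up two families,
and the holonomy identifies each with the cotangent bundle of
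$\xteich(S)$. In one family all causal geodesics are complete to the
future and incomplete to the past, and reversing time gives the other.
The anti de~Sitter ones make up a single family, which the holonomy
identifies with $\xteich(S)\times\xteich(S)$, and their timelike
geodesics are incomplete in both directions. Each of these spacetimes is
a quotient of a convex region in the model space. Finally, whenever $S$
is embedded as a spacelike surface in a spacetime, some neighbourhood of
it embeds in exactly one of them. We give a short proof of all these
assertions; the formal statement is proposition~\ref{p9}.

We regard a point of the model space as a function of one real variable,
so that the causal order becomes the pointwise order. The domain of
dependence of a spacelike surface is then the set of functions lying
between its infimum and its supremum (section~\ref{sec4}). The holonomy
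is Fuchsian because an elliptic element would fix a point of the surface
(section~\ref{sec3}). The surfaces which realize a given holonomy come
from explicit formulas (sections~\ref{sec5} and~\ref{sec6}). In anti
de~Sitter space the formula is
$$\int_0^\pi\cot\big(x(\phi^{-1}(\theta))-\theta\big)\,d\theta=0,$$
where $\phi$ conjugates the two Fuchsian actions on the circle. Its left
side is, up to sign, a smooth invariant time function on the whole
domain. I know of no earlier use of it.

Mess proves that the holonomy is Fuchsian from Goldman's theorem on the
Euler class \cite{Go88}, and the account of the anti de~Sitter case by
Bonsante and Seppi \cite{BS} takes the same route. In the flat case there
is a second proof through Auslander's theorem on discrete subgroups of
Lie groups; see \cite{An,Ba05}. Existence is obtained in \cite{Me} from
the Thurston-Lok holonomy theorem and from the convex hull of a curve at
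infinity. Later treatments \cite{Bo,Ba08,BS} work with the cosmological
time or the conformal boundary. The present proof needs none of these
tools, and no smoothing theorem for Cauchy surfaces.

Several of its steps do have earlier sources, although all are proved
here. Lemma~\ref{l1} is lemmas~1 and~6 of \cite{Me}, argued as in
\cite[\S N.3]{Notes}. That a non-elementary group without elliptic
elements is discrete goes back to Nielsen. Barbot
\cite[\S10]{Ba08} applies this to groups preserving an achronal set in
the boundary of anti de~Sitter space, and his argument is the closest one
to section~\ref{sec3}. Obtaining a semiconjugacy as a supremum is a device
of Ghys \cite{Gh}. The pointwise order on the universal cover of
$\xpsl_2\xr$ is classical (see \cite{BH}). The description of flat domains
by null planes is due to Mess, and the proof of proposition~\ref{p2}
adapts Bonsante's \cite[\S3]{Bo}. The dichotomy in proposition~\ref{p6}
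also appears in \cite{Bo,Ba05}. Proposition~\ref{p4} is a form of the
familiar fact that closed spacelike surfaces in these spacetimes are
Cauchy surfaces, and proposition~\ref{p5} is an explicit version of Mess's
rescaling argument.

We do not discuss the further results of \cite{Me} on laminations,
earthquakes and de~Sitter space. The hypothesis on the genus cannot be
dropped. Spacelike spheres do not exist, by lemma~\ref{l1}. Spacelike tori
exist in both geometries, contrary to a claim made in the proof of
proposition~21 of \cite{Me}, and they form families of a different kind
\cite{Notes,BS}.

We recall the facts about surfaces which will be used; see \cite{Be,FM}.
Let $G=\xpsl_2\xr$. The group $\Gamma$ is torsion-free and not free, and
it has no nontrivial solvable normal subgroup. A noncompact surface has
free fundamental group. Hence any surface with fundamental group $\Gamma$
is closed, and the isomorphism is induced by a diffeomorphism with $S$. A
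homomorphism $r:\Gamma\to G$ is \textit{Fuchsian} if it is faithful and
discrete. It is then \textit{positive} or \textit{negative} according as
the induced homotopy equivalence $S\to\xh^2/r(\Gamma)$ preserves or
reverses orientation, and $\xteich(S)$ is the set of conjugacy classes of
positive ones. Every orbit of $r(\Gamma)$ in $\xrp^1$ is dense. Any two
Fuchsian homomorphisms are conjugated by a unique homeomorphism of
$\xrp^1$, which preserves orientation exactly when they have the same
sign.

\section{The model spaces}\label{sec2}

Identify $\xrp^1$ with $\xr/\pi\xz$ by means of the vectors
$u(\theta)=(\cos\theta,\sin\theta)$. The Lie algebra $\xg$ of $G$
consists of the vector fields
$$\xi(\theta)=t+\alpha\cos2\theta+\beta\sin2\theta .$$
The action $(g\xi)(g\theta)=g'(\theta)\xi(\theta)$ preserves the form
$\alpha^2+\beta^2-t^2$ and identifies $G$ with $\xso(2,1)_0$. We take
$\xh^2\subset\xg$ to be the set of unit timelike vectors with $t>0$. A
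vector $\xi\ne0$ is future causal if $\xi\geq0$, past causal if
$\xi\leq0$, and spacelike if it changes sign. If $\xi(\theta)=0$, its
squared length is $\xi'(\theta)^2/4$.

Let $X$ be the simply connected model space, and $\xiso X$ the group of
isometries preserving its orientation and time orientation. In the flat
case $X=\xg$, and $\xiso X$ consists of the maps $x\mapsto gx+v$. In the
anti de~Sitter case $X=\xG$, the group of diffeomorphisms of $\xr$ which
lift elements of $G$. A tangent vector at $x\in\xG$ is a function
$\xi\circ x$ with $\xi\in\xg$, and has the length and time orientation of
$\xi$. The geodesics are the cosets of one-parameter subgroups, and
$\xiso X$ consists of the maps $x\mapsto axb^{-1}$ with $a,b\in\xG$. A
homomorphism $\rho:\Gamma\to\xiso X$ thus has a \textit{linear part}
$\Gamma\to G$ in the first case, and left and right parts
$\rho_L,\rho_R:\Gamma\to G$, the images of $a$ and $b$, in the second.

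In both cases $\xiso X$ is transitive on timelike geodesics, a point of
$X$ is a function $\xr\to\xr$, and the difference of two points is
$\pi$-periodic. We write $x\leq y$ or $x<y$ when the inequality holds at
every $\theta$. Both relations are preserved by $\xiso X$. We need five
observations.

\smallskip
$i)$ A nonzero tangent vector is future causal exactly when it is a
nonnegative function. So the values $x(\theta)$ do not decrease along a
future causal curve.

$ii)$ The flow $x\mapsto x+s$ is isometric and its orbits, the
\textit{vertical lines}, are timelike geodesics. The planes orthogonal to
them induce a metric on the space of vertical lines, which becomes a
Euclidean or a rescaled hyperbolic plane.

$iii)$ Fix $\theta$ and $c$, and consider the \textit{null plane}
$P=\{x:x(\theta)=c\}$. Put $j(x)=\frac12x'(\theta)$ in the flat case and
$j(x)=\frac12\log x'(\theta)$ in the anti de~Sitter case. A tangent vector
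to $P$ comes from a field $\xi$ vanishing at $\theta$, respectively at
$c$, and $dj$ takes on it the value of $\frac12\xi'$ at that zero. So the
metric induced on $P$ is $dj^2$. The fibers of $j$ are the orbits of the
one-parameter group generated by the null field with that zero. Thus the
null geodesics through $x$ are the properly embedded lines
$$l_\theta(x)=\{z:\ z(\theta)=x(\theta),\ z'(\theta)=x'(\theta)\},
\qquad\theta\in\xrp^1 .$$

$iv)$ Suppose $z\leq x$ and let $s=\min(x-z)\geq0$. The graph of $z+s$
touches that of $x$ from below, so by $iii)$ the point $z+s$ lies on a
past null ray from $x$, possibly at $x$ itself. In particular, if
$z\ne x$, a future causal curve leads from $z$ to $x$.

$v)$ If two increasing homeomorphisms of $\xr$ commute with
$\theta\mapsto\theta+\pi$, the maximum and minimum of their difference
are less than $\pi$ apart. Indeed, on an interval of length less than
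$\pi$ each of them increases by less than $\pi$.

\begin{lemma}\label{l1}
A spacelike immersion in $X$ of a connected surface, complete in the
induced metric, is an embedding. Its image $\Sigma$ is a plane which meets
each timelike geodesic exactly once. Define the height $h:X\to\xr$ by
$x-h(x)\in\Sigma$. A future causal curve meets $\Sigma$ at most once,
passing from $h<0$ to $h>0$. No two distinct points of $\Sigma$ are
comparable.
\end{lemma}

\begin{proof}
Projection to the space of vertical lines does not shorten spacelike
vectors. By completeness it restricts to a covering on the surface, hence
to a diffeomorphism. So $\Sigma$ meets each vertical line once and $h$ is
smooth. Any timelike geodesic can be made vertical by an isometry. At a
point of $\Sigma$, the kernel of $dh$ is spacelike and $dh$ is $1$ on the
vertical vector, so $dh$ is positive on all future causal vectors. Along a
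future causal curve $h$ is therefore increasing at each of its zeros, and
has at most one. The last assertion follows from $iv)$.
\end{proof}

Consequently $h(x)\geq0$ if and only if $x\geq y$ for some $y\in\Sigma$,
and similarly with the inequalities reversed.

\begin{definition}\label{d1}
Given $\rho:\Gamma\to\xiso X$, a \textnormal{$\rho$-surface} is a
connected embedded spacelike surface $\Sigma\subset X$, invariant under
$\rho$, on which $\Gamma$ acts freely, properly discontinuously and
cocompactly. Its \textnormal{envelopes} are
$$L(\theta)=\inf_{y\in\Sigma}y(\theta),\qquad
U(\theta)=\sup_{y\in\Sigma}y(\theta).$$
\end{definition}

A $\rho$-surface is complete, so lemma~\ref{l1} applies to it. It is
transverse to every null plane, so $y\mapsto y(\theta)$ is a submersion on
$\Sigma$, and its image is the open interval $(L(\theta),U(\theta))$.

In the anti de~Sitter case two points of $\Sigma$, being equal or
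incomparable, agree at some $\theta$. By $v)$ they differ everywhere by
less than $\pi$. So $L$ and $U$ are finite. They are nondecreasing, they
commute with $\theta\mapsto\theta+\pi$, and when $\rho(\gamma)x=axb^{-1}$
the invariance of $\Sigma$ gives
\begin{equation}\label{eq1}
L<U\leq L+\pi,\qquad a\circ L=L\circ b,\qquad a\circ U=U\circ b .
\end{equation}

\section{Fuchsian holonomy}\label{sec3}

\begin{propo}\label{p1}
Suppose a $\rho$-surface $\Sigma$ exists. In the flat case the linear part
of $\rho$ is Fuchsian. In the anti de~Sitter case $\rho_L$ and $\rho_R$
are Fuchsian.
\end{propo}

\begin{proof}
The isometry $x\mapsto x^{-1}$ of $\xG$ exchanges left and right, so it is
enough to consider $r$, the linear part or $\rho_R$. Note that $\rho$ is
injective, since $\Gamma$ acts freely on $\Sigma$.

In the flat case $\ker r$ acts by translations. In the anti de~Sitter case
it acts by maps $x\mapsto ax$, and by \eqref{eq1} each such $a$ fixes
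$L(0)$. The stabilizer of a point of $\xr$ in $\xG$ is isomorphic to a
group of affine maps of the line. In either case $\ker r$ is a solvable
normal subgroup of $\Gamma$, so it is trivial.

Suppose $r(\gamma)$ is elliptic. We claim that $\rho(\gamma)$ preserves a
timelike geodesic. In the flat case, conjugate so that $r(\gamma)$ fixes
the vertical direction. Then $\rho(\gamma)$ acts on the Euclidean plane of
vertical lines with nontrivial rotational part, and has a fixed point
there. In the anti de~Sitter case, \eqref{eq1} shows that
$\rho_L(\gamma)$ has a fixed point in $\xrp^1$ whenever $\rho_R(\gamma)$
does, and by symmetry the converse holds. So both are elliptic. After a
conjugation $a$ and $b$ are translations of $\xr$, and $\rho(\gamma)$
preserves the vertical line through the identity. This proves the claim.
But the geodesic meets $\Sigma$ in a single point, which $\gamma$ must
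fix. So $r(\Gamma)$ contains no elliptic element.

Finally suppose $r(\Gamma)$ is not discrete, and let $K\ne1$ be the
identity component of its closure. Then $r(\Gamma)\cap K$ is dense in $K$
and normal in $r(\Gamma)$, so $K$ is not solvable. As Lie algebras of
dimension at most two are solvable, $K=G$. Then $r(\Gamma)$ meets the open
set of elliptic elements, a contradiction.
\end{proof}

\section{Domains of dependence}\label{sec4}

In this section $\Sigma$ is a $\rho$-surface in either model space.

\begin{definition}\label{d2}
$D=D(\Sigma)$ is the set of $x\in X$ such that every null geodesic through
$x$ meets $\Sigma$.
\end{definition}

\begin{propo}\label{p2}
$D=\{x:L<x<U\}$. It is open, invariant under $\Gamma$, and contractible.
\end{propo}

\begin{proof}
If $l_\theta(x)$ meets $\Sigma$ then $L(\theta)<x(\theta)<U(\theta)$.
Conversely, these inequalities say that $\Sigma$ meets the null plane
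$P=\{z:z(\theta)=x(\theta)\}$. A component of $\Sigma\cap P$ is a curve
which is closed as a subset of $\Sigma$, and is therefore complete. By
$iii)$, $j$ maps it to $\xr$ by a local isometry, hence onto. So $\Sigma$
meets every null geodesic in $P$, including $l_\theta(x)$.

For $x\in D$ the functions $U-x$ and $x-L$ are positive, periodic and lower
semicontinuous, so they are bounded away from $0$. Thus $D$ is open.
Invariance is clear from the definition. Each vertical line meets $D$ in an
interval containing a point of $\Sigma$, so $D$ deformation retracts onto
$\Sigma$.
\end{proof}

For $x\in D$ let $J(x)$ be the set of points between $x$ and $\Sigma$, that
is, of those $z$ with $y\leq z\leq x$ or $x\leq z\leq y$ for some
$y\in\Sigma$. It lies in $D$, it meets $\Sigma$, and
$J(\gamma x)=\gamma J(x)$.

\begin{lemma}\label{l2}
$J(x)$ is compact. If $K\subset D$ is compact, then
$J(K)=\bigcup_{x\in K}J(x)$ lies in a compact subset of $D$.
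\end{lemma}

\begin{proof}
Say $h(x)\geq0$, so that $J(x)$ is the closed set
$\{z:z\leq x,\ h(z)\geq0\}$. Each past null ray from $x$ meets $\Sigma$
once, transversally, and so at a parameter depending continuously on the
ray. The segments of these rays from $x$ to $\Sigma$ therefore fill a
compact set $Z$. Given $z\in J(x)$, take $s\geq0$ as in $iv)$. Then
$h(z+s)\geq s\geq0$, so $z+s\in Z$ and $s\leq\max_Zh$. Hence $J(x)$ is
compact.

For the second assertion choose $\epsilon>0$ with $x\pm\epsilon\in D$. For
every $w$ in the neighbourhood $x-\epsilon<w<x+\epsilon$ of $x$ we have
$J(w)\subset J(x-\epsilon)\cup J(x+\epsilon)$. Finitely many such
neighbourhoods cover $K$.
\end{proof}

\begin{propo}\label{p3}
$\Gamma$ acts freely and properly discontinuously on $D$, and
$\Sigma/\Gamma$ is a Cauchy surface of $D/\Gamma$.
\end{propo}

\begin{proof}
Let $K\subset D$ be compact. If $\gamma K$ meets $K$, then the relatively
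compact subset $J(K)\cap\Sigma$ of $\Sigma$ meets its own image under
$\gamma$. This happens for only finitely many $\gamma$. So the action is
properly discontinuous, and it is free because $\Gamma$ is torsion-free.

Consider a past directed causal curve starting at $x\in D$, where
$h(x)>0$. If it misses $\Sigma$ it stays in the compact set $J(x)$. Being
monotone, it then converges to a point of $J(x)\subset D$, and so is
extendible. The same holds with time reversed. With lemma~\ref{l1}, this
shows that each inextendible causal curve in $D$ crosses $\Sigma$ exactly
once. Inextendible curves in $D/\Gamma$ lift to inextendible curves in
$D$.
\end{proof}

\begin{propo}\label{p4}
If $\Sigma_1$ is a $\rho$-surface contained in $D(\Sigma)$, then
$D(\Sigma_1)=D(\Sigma)$.
\end{propo}

\begin{proof}
The envelopes of $\Sigma_1$ satisfy $L\leq L_1$ and $U_1\leq U$. Suppose
$y(\theta)<L_1(\theta)$ for some $y\in\Sigma$ and some $\theta$. Choose a
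compact $K\subset\Sigma_1$ with $\Gamma K=\Sigma_1$, and let $z$ be on the
future ray of $l_\theta(y)$. Since $z(\theta)<L_1(\theta)$, the point of
$\Sigma_1$ on the vertical line through $z$ lies above $z$. So
$y\leq z\leq\gamma k$ for some $\gamma\in\Gamma$ and $k\in K$, and both $y$
and $z$ belong to $\gamma J(K)$. By lemma~\ref{l2} and
proposition~\ref{p3}, only finitely many of the sets $\gamma J(K)$ contain
$y$. The whole ray then lies in a compact set, which is impossible. So
$L=L_1$, and in the same way $U=U_1$.
\end{proof}

\section{Flat spacetimes}\label{sec5}

Let $X=\xg$, and let $\rho:\Gamma\to\xiso X$ have Fuchsian linear part $r$.
Choose a smooth map $f:\xh^2\to X$ with $f(r(\gamma)p)=\rho(\gamma)f(p)$.
This is a section of a bundle of affine spaces over $\xh^2/r(\Gamma)$, so
one exists by a partition of unity. For each $T\in\xr$ the map
$$f_T(p)=f(p)+Tp$$
is equivariant in the same sense.

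\begin{propo}\label{p5}
For $T$ large, $f_T(\xh^2)$ and $f_{-T}(\xh^2)$ are $\rho$-surfaces. Their
domains of dependence are disjoint and have the form
$$\Omega_+=\{x:x>L_+\},\qquad\Omega_-=\{x:x<U_-\},$$
where $L_+$ and $U_-$ are everywhere finite.
\end{propo}

\begin{proof}
Let $w$ be a unit tangent vector to $\xh^2$ at $p$. The ratio
$df(w)(\theta)/p(\theta)$ of two vector fields is a continuous function of
$(p,w,\theta)$, invariant under the cocompact action of $\Gamma$. So there
is a constant $C$ with
$$|df(w)(\theta)|\leq C\,p(\theta).$$
On the other hand the range of $w/p$ is $[-1,1]$, as one sees by moving $p$
to the constant function $1$. Let $T>C$. Then $df(w)\pm Tw$ changes sign,
so $f_{\pm T}$ is a spacelike immersion. The induced metric is complete by
cocompactness, and by lemma~\ref{l1} the image is a $\rho$-surface.

Join $q$ to $p$ by a unit speed geodesic $p_s$, $0\leq s\leq d$. Since
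$\ddot p_s=p_s$ and $|\dot p_s|\leq p_s$ as functions of $\theta$,
$$|f(p)-f(q)|\leq C\int_0^dp_s\,ds=C(\dot p_d-\dot p_0)\leq C(p+q).$$
Therefore, for all $p,q\in\xh^2$,
$$f_T(p)-f_{-T}(q)\geq(T-C)(p+q)>0 .$$
For each $\theta$ the function $p\mapsto p(\theta)$ is unbounded on
$\xh^2$. So the upper envelope of $f_T(\xh^2)$ is $+\infty$, the lower
envelope of $f_{-T}(\xh^2)$ is $-\infty$, and the other two envelopes are
finite with $U_-\leq L_+$. Now apply proposition~\ref{p2}.
\end{proof}

\begin{propo}\label{p6}
For every $\rho$-surface $\Sigma$, $D(\Sigma)$ is $\Omega_+$ or
$\Omega_-$.
\end{propo}

\begin{proof}
First we show that $U\equiv+\infty$ or $L\equiv-\infty$. The subset of
$\xrp^1$ on which $U$ is finite is invariant under $r(\Gamma)$, so it is
empty or dense. If neither identity holds, we can therefore find
$\theta_1\ne\theta_2$ in $\xrp^1$ with $U(\theta_1)$ and $L(\theta_2)$
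finite. The nonzero linear function $x\mapsto x(\theta_1)-x(\theta_2)$ is
then bounded above on $\Sigma$. But it is constant on vertical lines, and
$\Sigma$ meets all of these. This is a contradiction.

Say $U\equiv+\infty$, and fix $y\in\Sigma$. For all large $T$ we have
$f_T(p)>y$, and so $f_T(p)\in D(\Sigma)$, for every $p$ in a compact
fundamental set of $\xh^2$. By invariance $f_T(\xh^2)\subset D(\Sigma)$.
By proposition~\ref{p4}, $D(\Sigma)=D(f_T(\xh^2))$ for all large $T$. This
applies equally to the surface which defined $\Omega_+$, so
$D(\Sigma)=\Omega_+$. If $L\equiv-\infty$ we obtain $\Omega_-$.
\end{proof}

In particular the pair $\Omega_\pm$ depends only on $\rho$. The region
$\Omega_+$ is an intersection of half spaces, so it is convex. A future
causal ray starting in it never leaves. A past causal ray $x-s\xi$ leaves
after a finite parameter, because $\xi(\theta)>0$ for some $\theta$ and
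$L_+(\theta)$ is finite. The time reversal $x\mapsto-x$ changes the sign of
the translational part of $\rho$ and exchanges the two kinds of region.

For fixed $r$ the translational parts are the cocycles of $\Gamma$ in
$\xg$. Conjugation by a translation adds a coboundary, and $r(\Gamma)$ has
trivial centralizer in $G$. So the conjugacy classes of those $\rho$ with
positive Fuchsian linear part form a bundle over $\xteich(S)$ with fiber
$H^1(\Gamma,\xg)$. This is the tangent bundle, and Poincar\'e duality
identifies it with the cotangent bundle \cite{Go84}.

\section{Anti de~Sitter manifolds}\label{sec6}

Let $X=\xG$, and let $\rho_L,\rho_R$ be Fuchsian of the same sign. Let
$\phi:\xr\to\xr$ be a lift of the homeomorphism of $\xrp^1$ which
conjugates $\rho_R$ to $\rho_L$. It is increasing and commutes with
$\theta\mapsto\theta+\pi$. If $b$ lifts $\rho_R(\gamma)$, then
$a=\phi b\phi^{-1}$ lifts $\rho_L(\gamma)$, and
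\begin{equation}\label{eq2}
\rho(\gamma)x=axb^{-1}
\end{equation}
does not depend on the choice of $b$. This defines an action of $\Gamma$
on $X$ which preserves the open set
$$\Omega=\{x:\phi<x<\phi+\pi\}.$$

\begin{propo}\label{p7}
$\Omega$ contains a $\rho$-surface.
\end{propo}

\begin{proof}
For $x\in\Omega$ put $\psi=x\circ\phi^{-1}$, so that
$0<\psi(\theta)-\theta<\pi$, and define
$$\tau(x)=-\int_0^\pi\cot\big(\psi(\theta)-\theta\big)\,d\theta .$$

\begin{lemma}\label{l3}
a) $\tau$ is invariant under $\Gamma$. b) $\tau$ is smooth and $d\tau$ is
positive on future causal vectors. c) Each vertical line meets $\Omega$ in
a nonempty interval, on which $\tau$ increases from $-\infty$ to
$+\infty$.
\end{lemma}

\begin{proof}
$a)$ The map \eqref{eq2} replaces $\psi$ by $a\psi a^{-1}$. A matrix in
$\xsl_2\xr$ representing $a$ takes $u(\theta)$ to
$\pm a'(\theta)^{-1/2}u(a\theta)$ and preserves determinants, so
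$$\sin^2(a\eta-a\theta)=a'(\eta)\,a'(\theta)\sin^2(\eta-\theta).$$
The logarithmic derivative of this identity with respect to $\theta$ is
$$a'(\theta)\cot(a\eta-a\theta)=\cot(\eta-\theta)-\frac{a''(\theta)}{2a'(\theta)} .$$
Put $\eta=\psi(\theta)$ and integrate over a period. The last term
contributes nothing, since $\log a'$ is periodic. With $a\theta$ as the
variable of integration, the left side gives $-\tau(\rho(\gamma)x)$.

$b)$ The integrand depends smoothly on $x$, and its derivatives in $x$ are
continuous in $(x,\theta)$. No regularity of $\phi$ is needed for this. For
a tangent vector $\dot x$,
$$d\tau(\dot x)=\int_0^\pi
\frac{\dot x(\phi^{-1}(\theta))}{\sin^2(\psi(\theta)-\theta)}\,d\theta ,$$
which is positive if $\dot x\geq0$ and $\dot x\ne0$.

$c)$ Let $x$ be any point of the line and put
$\delta(\theta)=\psi(\theta)-\theta$. Then $x+s\in\Omega$ when
$-\min\delta<s<\pi-\max\delta$, and this interval is nonempty by $v)$. To
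study its lower end, choose $x$ so that $\min\delta=\delta(\theta_0)=0$.
Because $\psi$ is increasing, $\delta(\theta_0-\eta)\leq\eta$ for $\eta>0$.
So for small $s>0$,
$$\int_{\theta_0-1}^{\theta_0}\cot(\delta(\theta)+s)\,d\theta\geq
\int_0^1\cot(\eta+s)\,d\eta ,$$
which tends to $+\infty$ as $s\to0$. On the rest of the period the
integrand stays bounded below, since $\max\delta<\pi$. So
$\tau(x+s)\to-\infty$. At the upper end choose $x$ so that
$\max\delta=\delta(\theta_1)=\pi$, and use
$\delta(\theta_1+\eta)\geq\pi-\eta$ in the same way.
\end{proof}

By the lemma, $\Sigma=\tau^{-1}(0)$ is a smooth invariant spacelike surface
which crosses each vertical line exactly once. So it is a plane. Write its
future unit normal at $x$ as $\nu(x)\circ x$, with $\nu(x)\in\xh^2$. The
map \eqref{eq2} takes the tangent vector $\xi\circ x$ to
$(a\xi)\circ(axb^{-1})$, so
$\nu(\rho(\gamma)x)=\rho_L(\gamma)\nu(x)$. Since $\Gamma$ acts freely and
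properly discontinuously on $\xh^2$, it does so on $\Sigma$. The surface
$\Sigma/\Gamma$ has fundamental group $\Gamma$, and so it is closed.
\end{proof}

\begin{propo}\label{p8}
Let $\rho:\Gamma\to\xiso\xG$ be any homomorphism for which there is a
$\rho$-surface $\Sigma$. Then $\rho_L$ and $\rho_R$ are Fuchsian of the
same sign, $\rho$ is the action \eqref{eq2}, and $D(\Sigma)=\Omega+k\pi$
for some $k\in\xz$.
\end{propo}

\begin{proof}
By proposition~\ref{p1} both parts are Fuchsian, so their orbits in
$\xrp^1$ are dense. By \eqref{eq1} the image of $L$ in $\xrp^1$ is
invariant under $\rho_L$, hence dense, so the monotone function $L$ has no
jumps. The set where $L$ is locally constant is a proper open subset of
$\xrp^1$ invariant under $\rho_R$, so it is empty. Thus $L$ is an
increasing homeomorphism, and it lifts the unique conjugacy from $\rho_R$
to $\rho_L$. So the signs agree and $L=\phi+k\pi$. The same argument
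applies to $U$, and \eqref{eq1} now gives $U=L+\pi$ and
$a=\phi b\phi^{-1}$. Apply proposition~\ref{p2}.
\end{proof}

The isometry $x\mapsto x+\pi$ commutes with $\xiso X$, so the integer $k$
does not affect the quotient. For the surface of proposition~\ref{p7} we
have $k=0$, since the translates $\Omega+k\pi$ are disjoint. For the same
reason $\Omega$ embeds in $G\subset\xrp^3$. Its image is the
projectivization of the convex cone of matrices $m$ with
$$\det\big(u(\phi(\theta)),\,m\,u(\theta)\big)>0\quad\text{for all }\theta .$$
Indeed, these inequalities say that $m$ is invertible and that its action
on rays lifts to a map $x$ with $\phi<x<\phi+\pi$, which forces $\det m>0$.
So $\Omega$ is convex. An element of $\xiso X$ carries $\Omega$ to a region
of the same form, and a vertical line meets such a region in an interval of
length at most $\pi$. So all timelike geodesics in $\Omega$ have length at
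most $\pi$.

\section{Classification of spacetimes}\label{sec7}

\begin{definition}\label{d3}
The \textnormal{standard spacetimes} are the flat quotients
$\Omega_+/\rho(\Gamma)$ and $\Omega_-/\rho(\Gamma)$, where $\rho$ has
positive Fuchsian linear part, and the anti de~Sitter quotients
$\Omega/\rho(\Gamma)$, where $\rho_L$ and $\rho_R$ are positive Fuchsian.
The \textnormal{parameter} of a standard spacetime is the corresponding
point of $T^\ast\xteich(S)$ together with the sign $\pm$, or the
corresponding point of $\xteich(S)\times\xteich(S)$.
\end{definition}

By propositions~\ref{p3} and \ref{p5}--\ref{p8}, every parameter
determines a marked spacetime, up to isometry, and this spacetime has $S$
as a Cauchy surface. Its convexity and completeness properties were found
at the ends of sections~\ref{sec5} and~\ref{sec6}.

\begin{propo}[Mess]\label{p9}
Suppose $S$ is embedded as a spacelike surface in a spacetime $N$.

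a) There is exactly one parameter for which a neighbourhood of $S$ embeds,
compatibly with the marking, in the standard spacetime. The image of $S$
is a Cauchy surface.

b) If $S$ is a Cauchy surface of $N$, then all of $N$ embeds.

c) The marked domains of dependence are precisely the standard spacetimes,
and distinct parameters give non-isometric marked spacetimes. So the flat
ones are parametrized by two copies of $T^\ast\xteich(S)$, and the anti
de~Sitter ones by $\xteich(S)\times\xteich(S)$.
\end{propo}

\begin{proof}
$a)$ Let $V$ be a tubular neighbourhood of $S$. It is orientable and
time-oriented, so it has a developing map $\xdev:\widetilde V\to X$ which
respects the time orientation, with holonomy $\rho:\Gamma\to\xiso X$. By
lemma~\ref{l1}, $\xdev$ embeds $\xs$ as a $\rho$-surface $\Sigma$. By
proposition~\ref{p1} or~\ref{p8}, the linear part of $\rho$ is Fuchsian, or
its two parts are Fuchsian of the same sign.

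Let $\sigma(\theta)=-\theta$. The map $x\mapsto x\circ\sigma$ of $\xg$ and
the map $x\mapsto\sigma x^{-1}\sigma$ of $\xG$ are isometries which preserve
the time orientation and reverse the orientation. Composing $\xdev$ with
the first conjugates the linear part by $\sigma$. Composing it with the
second exchanges $\rho_L$ and $\rho_R$ and conjugates both by $\sigma$. In
each case the sign is reversed. So we may require the sign to be positive,
and this determines $\xdev$ up to $\xiso X$.

By proposition~\ref{p6} or~\ref{p8}, $M=D(\Sigma)/\rho(\Gamma)$ is a
standard spacetime, and $\Sigma/\Gamma$ is a Cauchy surface in it. Since
$D(\Sigma)$ is open and invariant, $\xdev$ induces a local isometry from a
neighbourhood of $S$ to $M$. It is injective on the compact set $S$, hence
on a smaller neighbourhood.

Any embedding as in the statement lifts to a developing map with positive
holonomy, so that holonomy is conjugate to $\rho$. In the flat case the
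sign $\pm$ is also determined, because $\Sigma$ lies in only one of the
disjoint regions $\Omega_\pm$. So the parameter is unique.

$b)$ The flow of a timelike vector field identifies $N$ with $S\times\xr$,
so $\xdev$ extends to $\widetilde N$, in which $\xs$ is a Cauchy surface.
Every null geodesic through $p\in\widetilde N$ meets $\xs$. So every null
geodesic through $\xdev(p)$ meets $\Sigma$, and $\xdev(p)\in D(\Sigma)$.

Suppose $\xdev(p)=\xdev(q)$. Pull back the vertical vector field to
$\widetilde N$ and follow its integral curves from $p$ and $q$ until they
meet $\xs$. Both meeting points develop to the one point of $\Sigma$ on the
vertical line through $\xdev(p)$, so they coincide. Thus $p$ and $q$ lie on
one integral curve. As $\xdev$ is injective on such a curve, $p=q$. So
$\xdev$ is an equivariant embedding in $D(\Sigma)$, and it induces an
embedding of $N$ in $M$.

$c)$ If $N$ is a domain of dependence, the embedding in $b)$ is onto by
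maximality. Conversely, let a standard spacetime $M$ be an open subset of
a spacetime $N$ with which it shares a Cauchy surface, covered by the
$\rho$-surface $\Sigma$. By proposition~\ref{p6} or~\ref{p8} the universal
cover of $M$ is $D(\Sigma)$. By $b)$ the developing map of $M$ extends to an
injection of $\widetilde N$ into $D(\Sigma)$. So $N=M$. That distinct
parameters give non-isometric marked spacetimes is the uniqueness in $a)$,
applied to a Cauchy surface.
\end{proof}

The proof of proposition~\ref{p7} applies to every level set of $\tau$. So
$\tau$ foliates each anti de~Sitter domain of dependence by closed spacelike
Cauchy surfaces. When $\phi$ is the identity, $\tau$ takes the value
$-\pi\cot s$ on the conjugates of the translation by $s$, and the leaves are
the surfaces equidistant from the invariant totally geodesic plane. It would
be interesting to compare this foliation in general with the foliation by
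surfaces of constant mean curvature.

\end{document}
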